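# Malicious labels only cost in sup-norm: optimal rates for convex classes and arbitrary designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression with a clean random design when a proportion $\varepsilon$ of the $N$ labels is malicious. Empirical risk minimization has error $r_N+\varepsilon$, where $r_N$ is the rate without outliers. This is known to be suboptimal for the unconstrained Gaussian linear model. For an arbitrary design and any convex class of finite diameter, we construct an estimator whose error is the sum of a statistical term and a function of *sup-norm* $O(\varepsilon)$. The resulting $L_2$-rate is a modulus of continuity of the class, and it is minimax optimal at exponentially high confidence. For Gaussian designs we obtain the exact rate at all confidence levels under any star-shaped constraint, including sparsity and low rank. For bounded symmetric convex classes and arbitrary designs, we obtain the rate at all confidence levels up to a logarithmic factor, and we show that this factor cannot be replaced by a constant.

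## 1. Introduction

Let $(X,Y)$ take values in $\mathcal X\times\mathbb R$, with law $P$, and let $\mu$ be the law of $X$. Given a class $F\subset L_2(\mu)$ and a loss $\ell$, the *oracle* $f^*$ minimizes $f\mapsto\mathbb E\,\ell(f(X),Y)$ over $F$. We want to estimate $f^*$ from $N$ observations, at most $\varepsilon N$ of which have a corrupted label.

Chinot [4] considered convex Lipschitz losses and sub-Gaussian or locally bounded classes. Under a local Bernstein condition, he proved that the empirical risk minimizer (ERM) and its regularized version have error of order at most

$$r_N+\sqrt{\log(1/\delta)/N}+\varepsilon \tag{1}$$

with probability $1-\delta$. He also claimed that the term $\varepsilon$ is optimal. Diakonikolas, Gao, Kane, Pensia and Xie [6] refuted this claim: for the Gaussian linear model in $\mathbb R^p$, the minimax rate is $\sqrt{p/N}+\varepsilon/\sqrt{\log(e+N\varepsilon^2/p)}$. This reopens the general question.

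> *For a given class and a given design, what should replace (1)?*

### 1.1 Setting

We work in the model of [4]. Let $\mathcal I\cup\mathcal O$ be a fixed, unknown partition of $\{1,\dots,N\}$ with $|\mathcal O|\le\varepsilon N$.

**Assumption 1.** The pairs $(X_i,Y_i)_{i\in\mathcal I}$ are i.i.d. with law $P$, and $X_1,\dots,X_N$ are i.i.d. with law $\mu$.

The labels $(Y_i)_{i\in\mathcal O}$ are arbitrary and may depend on all the other data.

**Assumption 2.** $F$ is convex.

**Assumption 3.** For every $y$, the function $\ell(\cdot,y)$ is convex and $L$-Lipschitz.

Optimality is studied in the *Gaussian-noise model*, where $P$ is given by $Y=f^*(X)+\xi$ with $\xi\sim\mathcal N(0,1)$ independent of $X$. In that model, the *minimax error* $\mathfrak R=\mathfrak R(F,\mu,N,\varepsilon,\delta)$ is the infimum of the numbers $t$ for which some estimator satisfies

$$\mathbb P\big(\|\hat f-f^*\|_{L_2(\mu)}>t\big)\le\delta$$

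for all $f^*\in F$, all $\mathcal O$ and all outlying labels.

### 1.2 Our contributions

Since the outliers cannot choose their covariates, they can only mask a shift of order $\varepsilon$ *at each point $x$*. Our main result shows that they do no other harm.

> For any design, there is an estimator with $\hat f-f^*=h_1+h_2$, where $\|h_1\|_\infty\lesssim\varepsilon$ and $h_2$ has the size of the statistical error (Theorem 1).

For bounded or sub-Gaussian classes this implies (1), and it is often much stronger. It requires no tail assumption on the design and allows heavy-tailed noise. For Gaussian or Cauchy noise it tolerates any proportion of outliers bounded away from $1/2$.

> When $\log(1/\delta)$ exceeds the local entropy of $F$ (times an explicit logarithm for unbounded classes), the resulting $L_2$-bound is minimax optimal, for every convex class of finite diameter and every design (Theorem 2).

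We also treat all confidence levels, in two settings.

1. For Gaussian designs, Theorem 3 gives the exact rate under any star-shaped constraint. For $k$-sparse vectors it is
$$\rho_*+\frac{\varepsilon}{\sqrt{\log(e+\varepsilon^2/\rho_*^2)}},\qquad \rho_*^2=\frac{k\log(ep/k)+\log(1/\delta)}N .$$
2. For bounded symmetric convex classes and arbitrary designs, Theorem 4 gives the rate up to a factor $\log^{3/2}N$. Proposition 1 shows that some unbounded factor is necessary, and that the rate can then depend on the shape of the noise.

### 1.3 Related literature

The closest work is [6]. It treats unconstrained linear regression at fixed confidence, for Gaussian designs and a wider family of designs in which heavier tails give faster rates. We borrow two ideas from it. The first is to discard the observations at which two candidates are close. The second is to make many hypotheses coincide by contaminating them up to their upper envelope, which for two hypotheses goes back to [8, 3].

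Dalalyan and Thompson [5] and Thompson [14] obtain (1), up to logarithms, for sparse or low-rank models with efficient estimators. Their adversary may choose $\mathcal O$ after seeing the design, and in that model the term $\varepsilon$ is necessary [6]. Li and Neykov [12] treat general star-shaped classes when the covariates are also corrupted. Their bounds contain a term of order at least $\varepsilon$.

Estimation by pairwise tests and local entropy are due to Le Cam [10] and Birgé [2]. See [13] for star-shaped classes without outliers. Moduli of continuity as minimax rates appear in [7, 3]. Section 3 uses the duality theorem of Artstein, Milman and Szarek [1], with an estimator in the spirit of [9].

Section 2 contains the main theorem, its optimality and the Gaussian example. Section 3 deals with moderate confidence. Lower bounds are proved in Appendix A and the main theorems in Appendix B.

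**Notations.** We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2(\mu)$, and $\mathbb B_2,\mathbb B_\infty$ for the unit balls of $L_2(\mu)$ and $L_\infty(\mu)$. We set $\rho=\sqrt{\log(1/\delta)/N}$. A set is *$t$-separated* if its mutual distances exceed $t$, and $\mathcal M(A,t)$ is the largest size of a $t$-separated subset of $A$. The constants $c,C$, and those in $\lesssim$ and $\asymp$, depend only on the parameters $a,b,\sigma,\varepsilon_0,B,D$ introduced below.

## 2. Convex classes and arbitrary designs

### 2.1 Complexity measures and parameters

**Definition 1.** The *local entropy* of $F$ and its fixed point are

$$H(t)=\sup_{f\in F}\log\mathcal M\big(F\cap(f+2t\mathbb B_2),t\big),\qquad r_N=\inf\{t>0:H(t)\le Nt^2\}.$$

Up to a constant factor and a term $N^{-1/2}$, $r_N$ is a lower bound for every estimator even without outliers (Lemma 1). It is therefore at most of the order of the worst case, over $f^*$, of the rates in [4].

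**Definition 2.** For $\tau\ge0$, let $[u]_\tau=(|u|-\tau)_+\wedge1$ and $d_\tau(h)=\|[h]_\tau\|$. The *modulus* of $F$ is

$$\omega(\tau,r)=\sup\{\|f-g\|:\ f,g\in F,\ d_\tau(f-g)\le r\}.$$

For example, let $F$ be the linear functionals indexed by the Euclidean unit ball, let the design be isotropic, and let $r,\varepsilon\le1$. A one-dimensional computation gives the following orders.

| Design | $\omega(\varepsilon,r)$ |
|---|---|
| Rademacher | $r+\varepsilon$ |
| Gaussian | $r+\varepsilon/\sqrt{\log(e+\varepsilon^2/r^2)}$ |
| Multivariate Student, $\nu>2$ (constants depend on $\nu$) | $r+\varepsilon^{1-2/\nu}r^{2/\nu}$ |

If $F$ is star-shaped, a contraction towards its centre maps $F$ into itself and rescales all differences. Moreover $[u/\lambda]_{\tau/\lambda}\le[u]_\tau$ for $\lambda\ge1$. Hence $H$ is non-increasing, and

$$\omega(\lambda\tau,r)\le\lambda\,\omega(\tau,r)\qquad(\lambda\ge1).\tag{2}$$

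Covering $A\subset F$ by the balls of radius $2t$ centred on a maximal $2t$-separated subset, and iterating, gives

$$\mathcal M(A,t)\le\mathcal M(A,2^jt)\,e^{jH(t)}\qquad(j\ge0).\tag{3}$$

Suppose that $F$ has $L_2$-diameter at most $D$, with $D\ge1$. For $r\in(0,1]$ and $B\ge1$, define $\vartheta(r)$ according to three cases.

1. *Bounded:* $\|h\|_\infty\le B$ for all $h\in F-F$. Then $\vartheta(r)=1$.
2. *Sub-Gaussian:* $\mu(|h|>t\|h\|)\le2e^{-t^2/(2B^2)}$ for all $h\in F-F$ and $t>0$. Then $\vartheta(r)=\log\big(e+\varepsilon^2\log(e/r)\big)$.
3. *No further assumption.* Then $\vartheta(r)=\log(e/r)$.

### 2.2 Pointwise Bernstein condition and main result

Let $\psi(u,y)\in[-1,1]$ be the right derivative of $\ell(\cdot,y)/L$ at $u$, and let

$$m_x(u)=\mathbb E\big[\psi(f^*(x)+u,Y)\mid X=x\big].$$

**Assumption 4.** There are $0<a\le1\le b$ and $\sigma>0$ such that, for $\mu$-almost all $x$ and all $u\ne0$,

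$$a\,(|u|/\sigma\wedge1)\le\operatorname{sign}(u)\,m_x(u)\le b|u| .$$

Moreover, $\varepsilon\le\varepsilon_0$ for some $0<\varepsilon_0<a/(1+a)$.

Suppose that $Y=f^*(X)+\xi$ with $\xi$ symmetric and independent of $X$.

- For the Huber loss with parameter $\gamma$, $m_x(u)=\gamma^{-1}\int_0^u\mathbb P(|\xi-v|\le\gamma)\,dv$. So Assumption 4 holds for small enough $\varepsilon_0$ as soon as this probability is bounded below for $|v|\le\sigma$. This is the kind of condition used in all the examples of [4].
- For the absolute loss and Gaussian or Cauchy noise, $m_x$ is concave on $\mathbb R_+$. We may take $a=\mathbb P(|\xi|\le\sigma)$ with $\sigma$ large, so every $\varepsilon_0<1/2$ is allowed.

**The estimator.** Fix $r>0$ and a class $G$. Let

$$\Delta(f,g)=\inf\{s>0:\ d_{s\varepsilon}(f-g)\le sr\}.$$

Since $[u+v]_{\tau+\tau'}\le[u]_\tau+[v]_{\tau'}$, this is a metric, and it is bounded by $1/r$. By continuity and monotonicity, $\Delta(f,g)\le s$ if and only if $d_{s\varepsilon}(f-g)\le sr$, and equality holds at $s=\Delta(f,g)$. For this value of $s$, put

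$$\phi=\operatorname{sign}(g-f)\,[g-f]_{s\varepsilon},\qquad T(f,g)=\sum_{i=1}^N\phi(X_i)\,\psi\Big(\frac{f(X_i)+g(X_i)}2,\,Y_i\Big).$$

Then $\|\phi\|=sr$ and $T(g,f)=-T(f,g)$. Let $S$ be a maximal subset of $G$ whose mutual $\Delta$-distances exceed $1$, and define

$$\hat f(G,r)\in\operatorname*{argmin}_{f\in S}\ \max\{\Delta(f,g):\ g\in S,\ T(f,g)\le0\}.$$

**Theorem 1.** *Grant Assumptions 1–4, and let $F$ have diameter at most $D$. Let $\delta\le1/e$ and $r\in(0,1]$ satisfy*

$$Nr^2\ge\vartheta(r)H(r)\vee\log(1/\delta).$$

*With probability at least $1-\delta$, the estimator $\hat f=\hat f(F,4r)$ satisfies $\hat f-f^*=h_1+h_2$, where*

$$\|h_1\|_\infty\le C\varepsilon\qquad\text{and}\qquad\big\||h_2|\wedge1\big\|\le Cr .$$

*In particular,*

$$\|\hat f-f^*\|\le C\,\omega(\varepsilon,Cr).$$

*In cases 1 and 2, $\omega(\varepsilon,r)\le C(\varepsilon+r)$.*

The excess risk is at most $Lb\|\hat f-f^*\|^2/2$, by integrating $m_x$. In cases 1 and 2, the choice $r=2(r_N+\rho+\varepsilon)$ is admissible if it is at most $1$, because $\vartheta(r)\le2$ when $r\ge\varepsilon$. This recovers (1). Smaller values of $r$ give the improvement.

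**Remark 1 (infinite diameter).** Suppose that an estimator $\tilde f\in F$, for instance the ERM, lies within $D$ of $f^*$ with probability $1-\delta'$. Let $(c_l)$ be a maximal $D$-separated subset of $F$, and let $F_l=F\cap(c_l+2D\mathbb B_2)$. Choose $l$ with $\|c_l-\tilde f\|\le D$ and run the estimator on $F_l$.

With probability $1-\delta'$ the chosen set contains $f^*$. At most $e^{H(D)}\le e^{Nr^2}$ of the sets $F_l$ contain $f^*$, and the estimator fails on each of them with probability at most $e^{-2Nr^2}$ (Proposition 2). The total failure probability is thus at most $\delta'+e^{-Nr^2}$. No sample splitting is needed.

**Remark 2.** The averaged Bernstein condition of [4] cannot replace Assumption 4. Take $X\sim\mathcal N(0,1)$, linear predictors, the Huber loss with $\gamma=1$, and $Y=\pm\frac\varepsilon2\operatorname{sign}(X)+\xi$ with Gaussian $\xi$. Both risks are smooth and locally strongly convex, and their derivatives at $0$ are opposite and of order $\varepsilon$. The two oracles are therefore at distance of order $\varepsilon$. Yet both laws can be contaminated into the same law $\mathbb Q_0$ of Appendix A.

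### 2.3 Minimax optimality

From now on we are in the Gaussian-noise model, with $\varepsilon\le\varepsilon_0<1/2$ and $e^{-N}\le\delta\le1/64$.

**Theorem 2.** *Let $\mu$ be arbitrary and let $F$ be convex with diameter at most $D$. If $\log(1/\delta)\ge\vartheta(\rho)H(\rho)$, then*

$$\tfrac1{24}\,\omega(\varepsilon,\rho/6)\le\mathfrak R\le C\,\omega(\varepsilon,C\rho).$$

*The lower bound holds without the condition on $\delta$. For a bounded class, $\mathfrak R\asymp\omega(\varepsilon,\rho)$ whenever $\rho>r_N$.*

For unbounded classes, the two bounds match up to constant factors in the accuracy and in the sample size. The next corollary gives a condition under which the optimality claimed in [4] is true, and determines when outliers prevent consistency.

**Corollary 1.** *Let $F$ be convex with diameter at most $D$.*

1. *In cases 1 and 2, suppose that some $h\in F-F$ has $\|h\|_\infty\le1$ and $\|h\|\ge c_0>0$. Then $\mathfrak R\asymp r_N+\rho+\varepsilon$, with constants depending also on $c_0$.*
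2. *Let $F$ be compact, and fix $\varepsilon>0$ and $\delta$. Then $\mathfrak R\to0$ as $N\to\infty$ if and only if $F-F$ contains no nonzero bounded function.*

### 2.4 A concrete example: linear functionals with Gaussian design

Here neither convexity, finite diameter nor high confidence is needed.

**Theorem 3.** *Let $\mu=\mathcal N(0,\Sigma)$, and let $F$ be the class of linear functionals indexed by a star-shaped subset of $\mathbb R^p$. Assume that $H(1)+\log(1/\delta)\le cN$. Then $\mathfrak R\asymp R^*\wedge\operatorname{diam}F$, where*

$$R^*=\sup\big\{R>0:\ NR^2e^{-\varepsilon^2/R^2}\le H(R)+\log(1/\delta)\big\}.$$

For a cone, $H$ is constant. With $\rho_*^2=(H+\log(1/\delta))/N$, solving the equation gives

$$\mathfrak R\asymp\rho_*+\frac{\varepsilon}{\sqrt{\log(e+\varepsilon^2/\rho_*^2)}} .$$

When $\Sigma=I$, standard entropy estimates give $H\asymp k\log(ep/k)$ for $k$-sparse vectors and $H\asymp k(p_1+p_2)$ for $p_1\times p_2$ matrices of rank at most $k$. The whole space $\mathbb R^p$, with $\delta$ fixed, gives the rate of [6].

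## 3. Moderate confidence setting

When $\delta$ is a constant, Theorem 1 gives $\omega(\varepsilon,Cr_N)$ for bounded classes. This can be far from optimal, because the hard directions may be few. The following parameter counts them.

**Definition 3.** For integers $k\ge0$, let

$$v_k=\sqrt{\frac{k+\log(1/\delta)}N},\qquad K_k=\varepsilon\mathbb B_\infty+v_k\mathbb B_2 .$$

Let $e_k$ be the infimum of the radii for which at most $e^k$ balls of $L_2$ cover $F\cap K_k$. Set $Q=\sup_ke_k$.

**Theorem 4.** *Let $\mu$ be arbitrary, and let $F\subset\mathbb B_\infty$ be closed, convex and symmetric. For all $e^{-N}\le\delta\le1/64$,*

$$cQ\le\mathfrak R\le CQ\log^{3/2}(eN).$$

One might hope that $\mathfrak R\asymp\omega(\varepsilon,r_N\vee\rho)$ or $\mathfrak R\asymp Q$ holds in general. Both statements are false.

**Proposition 1.** *Let $\delta=1/64$ and $N=\lceil\varepsilon^{-6}\rceil$. There are pairs $(F,\mu)$ as in Theorem 4, indexed by $\varepsilon\to0$, with the following properties.*

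1. *$Q\le C\varepsilon^2$, whereas $\omega(\varepsilon,r_N)\ge\varepsilon/3$.*
2. *$\mathfrak R/\varepsilon^2\to\infty$.*
3. *If the Gaussian noise is replaced by any centred noise with values in $[-1,1]$, the minimax error is at most $C\varepsilon^2$.*

The noise in item 3 may have a smooth density. So, at constant confidence, no formula in $(F,\mu,N,\varepsilon)$ alone gives the rate up to constants for all smooth noise laws.

## 4. Conclusion and perspectives

Malicious labels act as a bias of size $\varepsilon$ in sup-norm. This determines the minimax rate for convex classes at high confidence, and for Gaussian designs at all confidence levels.

Two limitations remain. At moderate confidence, we have not determined the rate for general non-symmetric or unbounded classes, nor the sharp logarithmic factor in Theorem 4. Also, our estimators use $\mu$ and $\varepsilon$ and are not computationally efficient. The statistical query bounds of [6] suggest that inefficiency is unavoidable, already for Gaussian designs.

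## Appendix A. Lower bounds when only the labels are contaminated

Let $\varphi$ be the standard normal density. Define $\varepsilon'\le\varepsilon/2$ by $(1-\varepsilon')^{-1}=1+\varepsilon\varphi(0)$. Consider an i.i.d. sample with design $\mu$ whose conditional label density satisfies

$$p(y\mid x)\ge(1-\varepsilon')\,\varphi(y-f^*(x)).\tag{4}$$

Such a sample can be generated by placing each index in $\mathcal O$ with probability $\varepsilon'$, independently of the design. Given $\mathcal O$, Assumption 1 holds. By Chernoff's bound, $\mathbb P(|\mathcal O|>\varepsilon N)\le e^{-N\varepsilon/6}$. Therefore, if $N\varepsilon\ge6\log(1/\delta)$, an estimator with failure probability at most $\delta$ in our model has failure probability at most $2\delta$ under (4).

Set $\tau=\varepsilon/2$ if $N\varepsilon\ge6\log(1/\delta)$, and $\tau=0$ otherwise. Let

$$q(y)=\frac{\varphi\big((|y|-\tau)_+\big)}{1+2\tau\varphi(0)},$$

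and let $\mathbb Q_w$ be the law with design $\mu$ and conditional density $q(y-w(x))$. If $\|w-f^*\|_\infty\le\tau$, then $\mathbb Q_w$ satisfies (4), or is the clean law when $\tau=0$.

The derivative of $-\log q$ is odd and $1$-Lipschitz, so $\mathrm{KL}(q,q(\cdot-v))\le v^2/2$. The Hellinger affinity of these two densities is then at least $e^{-v^2/4}\ge1-(v^2\wedge1)$. Integrating over $x$ gives

$$\mathrm{KL}(\mathbb Q_w,\mathbb Q_{w'})\le\tfrac12\|w-w'\|^2,\qquad\mathrm{aff}(\mathbb Q_w,\mathbb Q_{w'})\ge1-d_0(w-w')^2.\tag{5}$$

**Lemma 1.** *Let $F$ be star-shaped, $\varepsilon\le1/2$ and $e^{-N}\le\delta\le1/64$.*

1. *$\mathfrak R\ge\omega(\varepsilon,\rho/6)/24$.*
2. *If $F\cap(f_0+\varepsilon\mathbb B_\infty+v\mathbb B_2)$ contains $n$ points that are $t$-separated, with $\log n\ge2\vee Nv^2$, then $\mathfrak R\ge t/8$.*
3. *If $r_N>\sqrt{2/N}$, then $\mathfrak R\ge r_N/16$.*

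*Proof.* (1) Take $f,g\in F$ with $d_\varepsilon(f-g)\le\rho/6$. Contract them by the factor $1/12$ to obtain $f',g'\in F$, and let $h=f'-g'$.

If $\tau=\varepsilon/2$, then $d_\tau(h)\le\rho/6$. If $\tau=0$, then $\varepsilon^2\le\varepsilon/2<3\rho^2$, so $d_0(h)\le\rho/6+\varepsilon/12\le\rho/3$.

Let $w=g'+\operatorname{sign}(h)(|h|-\tau)_+$. Then $\|w-f'\|_\infty\le\tau$ and $d_0(w-g')\le\rho/3$. By (5), the two error probabilities of any test between $\mathbb Q_w^{\otimes N}$ and $\mathbb Q_{g'}^{\otimes N}$ add up to at least

$$\tfrac12(1-\rho^2/9)^{2N}\ge\tfrac12\delta^{4/9}>4\delta .$$

Hence $\mathfrak R\ge\|h\|/2=\|f-g\|/24$.

(2) We may take $\delta=1/64$. Contract the points, and $f_0$, by the factor $1/4$ to obtain $f_j'$ and $f_0'$. There are functions $w_j$ with $\|w_j-f_j'\|_\infty\le\tau$ and

- $\|w_j-f_0'\|\le v/4$ if $\tau=\varepsilon/2$;
- $\|w_j-f_0'\|\le(v+\varepsilon)/4$ if $\tau=0$, in which case $N\varepsilon^2\le12.5$.

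In both cases $N\|w_j-f_0'\|^2\le\log n$. By (5) and Fano's inequality, any test between the $\mathbb Q_{w_j}^{\otimes N}$ has error at least $1/2-(\log2)/2>2\delta$. The $f'_j$ are $t/4$-separated, which proves the claim.

(3) For $\sqrt{2/N}\le t<r_N$ we have $H(t)>Nt^2\ge2$. Contract a packing that witnesses this by $1/2$, and apply (2) with $v=t$. ∎

## Appendix B. Proofs of the main theorems

### B.1 Proof of Theorem 1

Lemma 2 and Proposition 2 hold for any $r>0$ under Assumptions 1, 3 and 4. Set

$$\kappa=\frac{(1-\varepsilon_0)a-\varepsilon_0}{\sigma\vee1}\in(0,1].$$

#### Stochastic argument

**Lemma 2.** *If $\Delta(f,f^*)\le1$ and $s=\Delta(f,g)\ge8\vee(4\sigma/\varepsilon_0)\vee\sqrt{640b/\kappa}$, then*

$$\mathbb P\big(T(f,g)\le0\big)\le\exp(-\kappa^2Ns^2r^2/512).$$

*Proof.* Let $h=g-f$, $z=f-f^*$, $u=z+h/2$ and $\bar\varepsilon=|\mathcal O|/N$. For $i\in\mathcal I$, let $Z_i$ be the $i$-th term of $T(f,g)$. For $i\in\mathcal O$, let $Z_i=-|\phi(X_i)|$. Then

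$$T(f,g)\ge\sum_iZ_i,\qquad\sum_i\mathbb EZ_i=N\int J\,d\mu,\qquad J=(1-\bar\varepsilon)\,\phi\,m_x(u)-\bar\varepsilon|\phi| .$$

Consider a point $x$ where $\phi\ne0$, so that $|h|>s\varepsilon$.

*If $|z|\le|h|/4$,* then $u$ has the sign of $h$ and $|u|\ge|h|/4\ge\sigma\varepsilon/\varepsilon_0$. Thus $\bar\varepsilon\le\varepsilon_0(|u|/\sigma\wedge1)$, and Assumption 4 gives

$$J\ge\kappa|\phi|\,(|u|\wedge1)\ge\kappa\phi^2/4 .$$

*If $|z|>|h|/4$,* put $w=|z|\wedge1$. Since $|z|>2\varepsilon$, we have $\bar\varepsilon\le w\le2[z]_\varepsilon$. Also $|\phi|\le4w$ and $|m_x(u)|\le3bw$. Hence

$$J-\kappa\phi^2/4\ge-20bw^2\ge-80b[z]_\varepsilon^2 .$$

Since $\|\phi\|=sr$ and $d_\varepsilon(z)\le r$, it follows that

$$\int J\,d\mu\ge\kappa s^2r^2/4-80br^2\ge\kappa s^2r^2/8 .$$

Each $Z_i$ satisfies $|Z_i|\le1$ and $\mathbb EZ_i^2\le s^2r^2$. So for $\lambda\in[0,1]$,

$$\mathbb Ee^{-\lambda Z_i}\le\exp(-\lambda\mathbb EZ_i+\lambda^2s^2r^2).$$

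The $Z_i$ are independent within $\mathcal I$ and within $\mathcal O$. Applying the Cauchy–Schwarz inequality to these two blocks,

$$\mathbb P\big(T(f,g)\le0\big)\le\mathbb Ee^{-\lambda\sum_iZ_i/2}\le\exp\big(\tfrac12N(\lambda^2-\lambda\kappa/8)s^2r^2\big).$$

Take $\lambda=\kappa/16$. ∎

#### Deterministic argument

The next step is Birgé's argument [2].

**Proposition 2.** *Let $G$ be any class containing $f^*$, and let $Nr^2\ge1$. Suppose that, for every $s\ge1$, each $\Delta$-ball of $G$ of radius $s$ contains at most $\exp(C_0sNr^2)$ points whose mutual $\Delta$-distances exceed $1$. Then, with probability at least $1-e^{-2Nr^2}$,*

$$\Delta\big(\hat f(G,r),f^*\big)\le C,$$

*where $C$ depends also on $C_0$.*

*Proof.* The set $S$ is finite, because $\Delta$ is bounded. Choose $\bar f\in S$ with $\Delta(\bar f,f^*)\le1$. For a large constant $s_0$, Lemma 2 and a union bound over dyadic shells show that

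$$T(\bar f,g)>0\quad\text{for all }g\in S\text{ with }\Delta(\bar f,g)>s_0,$$

except with probability at most

$$\sum_{j\ge0}\exp\big(Nr^2(C_02^{j+1}s_0-\kappa^24^js_0^2/512)\big)\le e^{-2Nr^2}.$$

On this event, the criterion defining $\hat f$ is at most $s_0$ at $\bar f$. By antisymmetry of $T$, it exceeds $s_0$ at every $g$ with $\Delta(\bar f,g)>s_0$. Thus $\Delta(\hat f,f^*)\le s_0+1$. ∎

#### Entropy argument

A $\Delta$-ball can have $L_2$-radius much larger than $r$, so a direct use of (3) would cost a factor $\log(\varepsilon/r)$. Convexity removes this factor. The proof adapts a sum-set argument from [1].

**Lemma 3.** *Let $F$ be convex with $H(r)<\infty$. Let $K\supset4r\mathbb B_2$ be convex, symmetric and bounded in $L_2$. Let $A\subset F$ be convex, with $A-A\subset uK$ for some $u\ge1$. If $f_1,\dots,f_n\in A$ satisfy $f_i-f_{i'}\notin K$ for $i\ne i'$, then*

$$\log n\le H(r)\log_2(8u).$$

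*Proof.* Let $(g_j)$ be a $4ur$-separated subset of $A$ of maximal size, which is finite by (3). Put $\lambda=1/(4u)$. We claim that the points $(1-\lambda)f_i+\lambda g_j\in A$ are $r$-separated.

For two points with the same index $i$, this follows from the separation of the $g_j$. If two points with $i\ne i'$ were within distance $r$, then

$$(1-\lambda)(f_i-f_{i'})\in r\mathbb B_2+\lambda uK\subset K/2 .$$

This would give $f_i-f_{i'}\in K$, a contradiction. By the claim and (3),

$$n\,\mathcal M(A,4ur)\le\mathcal M(A,r)\le\mathcal M(A,4ur)\,e^{\lceil\log_24u\rceil H(r)} .\qquad∎$$

We now prove Theorem 1. Let $h\in F-F$ satisfy $d_\tau(h)\le t$.

- In case 1, $\|(|h|-\tau)_+\|\le Bt$.
- In case 2, the set $E=\{|h|\ge\tau+1\}$ has measure at most $\pi=t^2\wedge1$. Integrating the tail bound gives
$$\|(|h|-\tau)_+\|\le t+\|h\mathbf 1_E\|\le t+C\|h\|\sqrt{\pi\log(e/\pi)}.\tag{6}$$
For $t\le c$ the last term is at most $\|h\|/2$. For $t>c$ we have $\|h\|\le Dt/c$.

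In both cases $\|h\|\le C(\tau+t)$, which proves the last claim of the theorem.

Next take $\tau=s\varepsilon$ and $t=4sr$, with $s\ge1$. Then $\|(|h|-s\varepsilon)_+\|\le4\Lambda s^2r$, where

- $\Lambda=B$ in case 1;
- $\Lambda=C(1+\varepsilon\sqrt{\log(e/r)})$ in case 2, by (6) and $\|h\|\le Cs(\varepsilon+r)$;
- $\Lambda=D/r$ in case 3.

In every case $\log(e\Lambda)\le C\vartheta(r)$.

Let $K=\varepsilon\mathbb B_\infty+4r\mathbb B_2$, and define $\Delta$ with the parameter $4r$. We have shown that the $\Delta$-ball of $F$ with centre $f$ and radius $s$ lies in the convex set $F\cap(f+\Lambda s^2K)$. Also, $\Delta(g,g')>1$ implies $g-g'\notin K$. Lemma 3 therefore bounds the logarithm of the number of points in Proposition 2 by

$$H(r)\log_2(16\Lambda s^2)\le Cs\,\vartheta(r)H(r)\le CsNr^2 .$$

So $d_{C\varepsilon}(\hat f-f^*)\le Cr$ with probability at least $1-\delta$. Take for $h_1$ the function $\hat f-f^*$ clipped at $\pm C\varepsilon$. The $L_2$-bound follows from (2). ∎

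### B.2 Proofs of Theorem 2 and Corollary 1

Theorem 2 combines Lemma 1(1) with Theorem 1, applied with the absolute loss and $r=\rho$. For a bounded class and $\lambda\ge1$, we have $[h/(\lambda B)]_\varepsilon\le[h]_\varepsilon/\lambda$. Hence $\omega(\varepsilon,\lambda r)\le\lambda B\,\omega(\varepsilon,r)$, which gives the last claim.

For Corollary 1(1), the upper bound was noted after Theorem 1; it is trivial if $2(r_N+\rho+\varepsilon)>1$. The multiples of $h$ show that $\omega(\varepsilon,\rho/6)\ge c_0(\varepsilon\vee\rho/6)$. Lemma 1 then gives the lower bound.

For Corollary 1(2), every fixed $r\in(0,1]$ is admissible in Theorem 1 for large $N$. By compactness and continuity of $d_\varepsilon$,

$$\lim_{r\to0}\omega(\varepsilon,r)=\omega(\varepsilon,0)=\sup\{\|h\|:\ h\in F-F,\ \|h\|_\infty\le\varepsilon\}.$$

So the lower and upper limits of $\mathfrak R$ lie between $\omega(\varepsilon,0)/24$ and $C\omega(\varepsilon,0)$. ∎

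### B.3 Proof of Theorem 3

Let $Z\sim\mathcal N(0,1)$. For $x\ge0$ we have $\mathbb E(|Z|-x)_+^2\le e^{-x^2/2}$ and $\mathbb P(|Z|\ge x+1)\ge ce^{-x^2}$. So every linear functional $h$ with $\|h\|=t>0$ satisfies

$$c(t\wedge1)^2e^{-\tau^2/t^2}\le d_\tau(h)^2\le\|(|h|-\tau)_+\|^2\le t^2e^{-\tau^2/(2t^2)}.\tag{7}$$

Write $\Psi(R)=R^2e^{-\varepsilon^2/R^2}$, which is increasing. The condition on $N$ gives $R^*\le1$.

**Lower bound.** Let $R<R^*\wedge\operatorname{diam}F$, so that $N\Psi(R)\le H(R)+\log(1/\delta)$.

If $H(R)\le\log(1/\delta)$, contract a pair of points of $F$ until their difference $h$ has norm $R/9$. By (7),

$$d_\varepsilon(h)^2\le\Psi(R)/81\le\rho^2/36 .$$

Lemma 1(1) gives $\mathfrak R\ge R/216$.

Otherwise, take an $R$-separated set of size $e^{H(R)}$ in a ball of radius $2R$, and contract it by $1/3$. By (7), the result lies in a translate of $\varepsilon\mathbb B_\infty+v\mathbb B_2$ with $v^2=\Psi(R)/2\le H(R)/N$. Lemma 1(2) gives $\mathfrak R\ge R/24$.

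**A preliminary estimator.** Let $\beta=1/2-\varepsilon_0$, and fix a maximal $1$-separated subset of $F$. Accept a point $f$ of this set if $|Y_i-f(X_i)|\le M$ for more than $N/2$ indices. Let $\tilde f$ be any accepted point, or an arbitrary point of $F$ if there is none.

On $\mathcal I$, the residuals of $f$ are i.i.d. with law $\mathcal N(0,1+\|f-f^*\|^2)$. Hence:

- A point within distance $1$ of $f^*$ is rejected with probability at most $2^Ne^{-M^2\beta N/4}$.
- A point at distance in $(2^j,2^{j+1}]$ is accepted with probability at most $2^N(M2^{-j})^{\beta N}$. By (3), there are at most $e^{(j+2)H(1)}$ such points.

We may assume that $H(1)\le\beta N/4$. Choose $M$ large and sum over $j\ge j_0$, with $j_0$ a large constant. This gives $\|\tilde f-f^*\|\le D:=2^{j_0}$ with probability at least $1-e^{-N}$.

**Upper bound.** The bound $\mathfrak R\le\operatorname{diam}F$ is trivial. Let $R=2R^*$ and $r^2=R^2e^{-\varepsilon^2/(2R^2)}$. Then $Nr^2\ge H(R)+\log(1/\delta)$. Consider the sets $F_l$ of Remark 1, which have diameter at most $4D$, and let $f,g\in F_l$.

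By (7), $\|f-g\|\le R$ implies $\Delta(f,g)\le1$. Conversely, suppose that $\Delta(f,g)\le s$ with $s\ge1$, and that $t=\|f-g\|\ge2sR$. Then (7) gives

$$c(t\wedge1)^2e^{-\varepsilon^2/(4R^2)}\le s^2r^2,$$

so $c(t\wedge1)^2\le s^2R^2$. Since $t\le4D$, we conclude that $\Delta(f,g)\le s$ always implies $\|f-g\|\le CsR$.

By (3), the number of points in Proposition 2 is therefore at most $\exp(CsH(R))$. Apply that proposition with the absolute loss, and localize as in Remark 1. We obtain $\|\hat f-f^*\|\le CR$, except with probability

$$e^{-N}+e^{H(R)-2Nr^2}\le e^{-N}+\delta^2\le\delta .\qquad∎$$

### B.4 Proof of Theorem 4

**Lower bound.** Suppose first that $k\le\log(1/\delta)$. Every $f\in F\cap K_k$ satisfies $d_\varepsilon(f/9)\le\rho/6$, so Lemma 1(1) gives $\mathfrak R\ge e_k/216$.

Suppose now that $k>\log(1/\delta)$, and let $t<e_k$. Then $F\cap K_k$ contains more than $e^k$ points that are $t$-separated. Contract them by $1/2$. Since $Nv_k^2/4\le k$, Lemma 1(2) gives $\mathfrak R\ge t/16$.

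**Stochastic argument.** Let $M=1+\sqrt{2\log N}$, and let $\tilde Y_i$ be $Y_i$ clipped at $\pm M$. For $\zeta\in L_2$ and $v\ge N^{-1/2}$, set

$$\zeta^v=\zeta\,\mathbf 1\{|\zeta|\le\|\zeta\|/v\},\qquad\hat L_v(\zeta)=\frac1N\sum_{i=1}^N\zeta^v(X_i)\tilde Y_i .$$

We claim that for any constant $C_1$, with probability at least $1-3e^{-C_1Nv^2}$,

$$|\hat L_v(\zeta)-\langle\zeta,f^*\rangle|\le CM\big(\varepsilon\|\zeta\|_{L_1}+v\|\zeta\|\big),\tag{8}$$

where $C$ depends on $C_1$. There are three sources of error.

- Truncating $\zeta$ creates a bias of at most $\|\zeta-\zeta^v\|_{L_1}\le v\|\zeta\|$. Clipping the labels creates a bias of at most $\|\zeta\|\,\mathbb E(|\xi|-M+1)_+\le v\|\zeta\|$.
- By Bernstein's inequality, the sum over $\mathcal I$, divided by $N$, is within $CMv\|\zeta\|$ of its mean. This mean is within $\varepsilon M\|\zeta\|_{L_1}$ of $\mathbb E\,\zeta^v(X)\tilde Y$.
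- The sum over $\mathcal O$ contributes at most $MN^{-1}\sum_{i\in\mathcal O}|\zeta^v(X_i)|$. By Bernstein's inequality this is at most $M\varepsilon\|\zeta\|_{L_1}+CMv\|\zeta\|$.

**Deterministic argument.** Write $A^\circ$ for the polar of $A$. We use the following theorem [1, Theorem 1]:

> There is an absolute constant $C$ such that, if a symmetric convex body $A\subset\mathbb R^n$ is covered by $e^k$ Euclidean balls of radius $t$, then the Euclidean unit ball is covered by $e^{Ck}$ translates of $CtA^\circ$.

The statement extends to bounded symmetric convex subsets of $L_2$, with a larger $C$. Indeed, to bound the size of a finite subset of $\mathbb B_2$ that is separated for the gauge of $A^\circ$, it suffices to project $A$ on the span of that subset.

We may assume that $Q>0$. Let $k_0=0$ and $k_j=2^{j-1}$ for $1\le j\le j^*=1+\lceil\log_2N\rceil$, and let $A_j=F\cap K_{k_j}$. These sets increase with $j$, and $A_{j^*}=F$.

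By duality, to each $u\in\mathbb B_2$ we can associate points $u_j$ with $u-u_j\in CQA_j^\circ$, where $u_j$ takes at most $e^{Ck_j}$ values as $u$ varies. By symmetry we may take $u_0=0$. Then

$$u_j-u_{j-1}\in2CQ\,A_{j-1}^\circ\subset2CQ\big(F^\circ+K_{k_{j-1}}^\circ\big).$$

The inclusion follows from the bipolar theorem; the sum is closed because $K_k^\circ$ is weakly compact. Moreover,

$$K_k^\circ=\{\zeta:\ \varepsilon\|\zeta\|_{L_1}+v_k\|\zeta\|\le1\}.$$

For each of the at most $e^{2Ck_j}$ values of $u_j-u_{j-1}$, fix such a decomposition, and let $\zeta_j$ be its second component. Define

$$\hat L(u)=\sum_{j=1}^{j^*}\hat L_{v_{k_{j-1}}}(\zeta_j).$$

We have $Nv_{k_{j-1}}^2\ge\frac12(k_j+\log(1/\delta))$. So, for $C_1$ large, (8) holds simultaneously for all the functions $\zeta_j$ with probability at least $1-\delta$. The first components of the decompositions, and the remainder $u-u_{j^*}$, lie in $2CQF^\circ$. Each of them therefore has inner product at most $2CQ$ with $f^*$ in absolute value. Hence

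$$\sup_{u\in\mathbb B_2}|\hat L(u)-\langle u,f^*\rangle|\le C'j^*MQ .$$

Let $\hat f$ minimize $f\mapsto\sup_{u\in\mathbb B_2}|\hat L(u)-\langle u,f\rangle|$ over $F$, up to an error $Q$. Then $\|\hat f-f^*\|\le(2C'j^*M+1)Q$. ∎

### B.5 Proof of Proposition 1

Let $n=2N^3$ and $\mathcal X=\{0,1,\dots,n\}$. Set $\mu(j)=\varepsilon^4/n$ for $j\ge1$, and put the remaining mass at $0$. With $\bar f=n^{-1}\sum_{j\ge1}f(j)$, define

$$F=\{f:\ |f(j)|\le1\text{ for }j\ge1,\ \ f(0)=\varepsilon\bar f/2\}.$$

The restriction of any $f\in F$ to $\{1,\dots,n\}$ has norm at most $\varepsilon^2$.

*Item 1.* For $f\in F\cap K_k$,

$$|\bar f|\le\varepsilon+v_k\varepsilon^{-2}\le\varepsilon(1+\sqrt{k+5}).$$

Covering the range of $f(0)$ gives $e_k\le\varepsilon^2+C\varepsilon^2e^{-k}\sqrt{k+5}$, so $Q\le C\varepsilon^2$.

The Varshamov–Gilbert bound, applied to sign vectors of the form $(\theta,-\theta)$, gives $H(\varepsilon^2)\ge cn$. Hence $r_N\ge\varepsilon^2$. The element of $F$ equal to $1$ on $\{1,\dots,n\}$ has $d_\varepsilon(f)\le\varepsilon^2$ and $\|f\|\ge\varepsilon/3$.

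*Item 3.* Here $|Y|\le2$ under $P$, so the proof of (8) applies with $M=2$. Take $\zeta=\varepsilon^{-4}\mathbf 1_{\{x\ne0\}}$ and $v=N^{-1/2}$. This estimates $\bar f$ within $C\varepsilon$, and hence $f(0)$ within $C\varepsilon^2$. Estimate the other values by $0$.

*Item 2.* We use two priors obtained by duality, as in [11]. Fix $\Gamma>0$. There is a signed measure $\nu$ on $[-1,1]$ of total mass zero with

$$\|\nu*\varphi\|_{L_1(\mathbb R)}=1,\qquad\int u\,d\nu(u)\ge\Gamma .$$

Otherwise, the Hahn–Banach theorem would give a bounded function $\chi$ with

$$\int\chi(y)\big(\varphi(y-u)-\varphi(y)\big)\,dy=u\qquad\text{for }|u|\le1 .$$

This is impossible, because the left side is bounded and real-analytic on $\mathbb R$.

For small $\varepsilon$, write $\varepsilon\nu/2=\pi_1-\pi_0$, where $\pi_0,\pi_1$ are probability measures on $[-1,1]$. Then

$$\int\max_i(\pi_i*\varphi)=1+\varepsilon/4\le(1-\varepsilon')^{-1}.$$

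So there is a probability density $p_0\ge(1-\varepsilon')\max_i(\pi_i*\varphi)$.

Under hypothesis $i\in\{0,1\}$, draw the values $f(j)$, $j\ge1$, independently from $\pi_i$. Use the label density $q$ at $x=0$, and at $x=j$ use

$$(1-\varepsilon')\,\varphi(\cdot-f(j))+p_0-(1-\varepsilon')\,\pi_i*\varphi .$$

These densities satisfy (4), since $|f(0)|\le\varepsilon/2$. The second one averages to $p_0$ under both hypotheses. The two laws of the sample thus coincide on the event that no point $j\ge1$ is drawn twice, which has probability at least $1-N^2/n\to1$.

Under each hypothesis, $f(0)$ is within $o(\varepsilon^2)$ of its mean with probability tending to $1$. The two means differ by at least $\Gamma\varepsilon^2/4$. Therefore $\mathfrak R\ge\Gamma\varepsilon^2/10$ for small $\varepsilon$, and $\Gamma$ was arbitrary. ∎
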